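\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{The universality of higher Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the action of Frobenius on the cohomology of the Deligne--Lusztig varieties of $\GL_n$ over finite quotients of a discrete valuation ring with residue field $\Fq$. At level one, a theorem of Lusztig says that all eigenvalues are powers of $q$. We prove that at every higher level the cohomology of an arbitrary quasi-projective variety over $\Fq$ occurs as a direct summand, up to a shift and a Tate twist. Thus Lusztig's theorem does not extend to higher levels, and every Weil number is an eigenvalue up to a power of $q$. As an application, the semisimplicity of Frobenius for these varieties is equivalent to its semisimplicity for all quasi-projective varieties.
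\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{DL76} Deligne and Lusztig attached a variety $X(w)$ to each element $w$ of the Weyl group of a reductive group over $\Fq$. The cohomology of $X(w)$ is arithmetically very special. By the work of Lusztig \cite{Lus78} (see also \cite{DM85}), each Frobenius eigenvalue is a root of unity times a power of $q^{1/2}$, and for $\GL_n$ it is a power of $q$. Now let $\cO$ be a complete discrete valuation ring with residue field $\Fq$ and uniformiser $\pi$, and put $\cO_r=\cO/\pi^r$. For reductive groups over $\cO_r$ there are analogous varieties, introduced by Lusztig in \cite{Lus79} and studied in \cite{Lus04} and \cite{Sta09}. They are known as higher, or deep level, Deligne--Lusztig varieties.

\vspace{2mm} Much is now known about the representations afforded by these varieties, under assumptions on the torus, its character, or the Borel subgroup; see \cite{CS17}, \cite{Cha24}, \cite{Nie24}, \cite{Tak26}, and \cite{LNY26}. The Frobenius eigenvalues have been computed in several families of Coxeter type, by Boyarchenko--Weinstein \cite{BW16} and Chan \cite{Cha20} for division algebras, and by Chan--Ivanov \cite{CI21} and Ivanov--Nie \cite{IN24} for certain closed strata. In these families they are again roots of unity times powers of $q^{1/2}$. This leaves the problem of determining which eigenvalues occur in general, and in particular whether Lusztig's theorem holds at all levels. In Section~\ref{sec:main} we show that it fails at every level $r\geq2$, and that it fails as strongly as possible.

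\vspace{2mm} Let $k=\overline{\mathbb{F}}_q$, of characteristic $p$, and let $\cO^{\mathrm{ur}}$ be the maximal unramified extension of $\cO$. Through the Greenberg functor we regard
\begin{equation*}
G=\GL_n(\cO^{\mathrm{ur}}/\pi^r)
\end{equation*}
as an algebraic group over $k$ with Frobenius endomorphism $F$, so that $G^F=\GL_n(\cO_r)$. Let $B\subseteq G$ be the upper triangular subgroup. The variety attached to $w\in S_n$ is
\begin{equation*}
X_r(w)=\{gB\in G/B\mid g^{-1}F(g)\in BwB\}.
\end{equation*}
For $r=1$ this is $X(w)$. In general its cohomology is the part of the cohomology of the variety in \cite{Lus04} which belongs to the trivial character of the torus.

\vspace{2mm} Our main result (see Theorem~\ref{thm:main}) is the following. Given any quasi-projective variety $Z$ over $\Fq$, there are $n$ and $w\in S_n$ such that, for every $\cO$ and every $r\geq2$, one has Frobenius-equivariant split injections
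\begin{equation*}
H^i_c(Z,\Ql)(-d)\hookrightarrow H^{i+2d}_c(X_r(w),\Ql)\qquad(i\in\mathbb{Z})
\end{equation*}
for some $d\geq0$. If $Z$ is affine, then $n$ and $w$ depend only on the numbers of variables and equations and on the degrees. For instance, there is a single permutation $w$ which accounts for all elliptic curves over all finite fields. The tori arising in our construction are not elliptic, and we make no assertion about elliptic tori.

\vspace{2mm} The proof is based on a descent statement (see Proposition~\ref{prop:descent}), which removes the unipotent radical of a group by means of one of its characters. We apply it twice. The first application, to $G$, leads to the locus in the classical variety $X_1(w)$ fixed by a nilpotent matrix $\beta$. For suitable $w$ and $\beta$, some components of this locus form a variety of Deligne--Lusztig type for the centraliser of $\beta$. The second application, to this centraliser, leads to the locus in a smaller classical variety fixed by an arbitrary \emph{tuple} of matrices. Finally we show that such loci can encode any system of polynomial equations.

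\vspace{2mm} The descent uses the comparison with the Lang pre-image of a rational unipotent subgroup, as in Chen--Stasinski \cite[Sections~3 and 4]{CS17}, and the description of isotypic parts by rank one local systems, as in Boyarchenko \cite{Boy12}. The intersections of $X_1(w)$ with Springer fibres were studied by Chen \cite{Che}. Encoding equations by invariant subspaces is the idea behind Reineke's theorem \cite{Rei13} that every projective variety is a quiver Grassmannian.

\vspace{2mm} In Section~\ref{sec:appl} we deduce that every Weil number occurs up to a power of $q$. We also deduce that the semisimplicity of Frobenius for the varieties $X_2(w)$ would imply the semisimplicity conjecture of Grothendieck and Serre.

\section{Higher Deligne--Lusztig varieties}\label{sec:DL}

We first fix some conventions. Varieties are reduced and quasi-projective over $k$. If $X$ is defined over $\Fq$, then $F$ denotes its Frobenius, and we view $H^i_c(X)=H^i_c(X,\Ql)$ as an $F$-module; here $\ell\neq p$ is any prime. Since \'etale cohomology does not change under perfection, we do not distinguish a variety from its perfection. In particular, the identification $\pi\cO^{\mathrm{ur}}/\pi^2\cO^{\mathrm{ur}}\cong k$ is algebraic also in mixed characteristic.

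\begin{defi}\label{def:occurs}
Let $X$ and $Y$ be varieties defined over $\Fq$. We write $Y\prec X$ if there is a $d\geq0$ such that, for all $i$, the $F$-module $H^i_c(Y)(-d)$ is a direct summand of $H^{i+2d}_c(X)$.
\end{defi}

This relation is transitive. It holds if $Y$ is an $F$-stable open and closed subvariety of $X$, and it holds if $X=Y\times_{\Fq}\mathrm{Spec}\,\mathbb{F}_{q^2}$.

\vspace{2mm} By an \emph{affine fibration} of dimension $d$ we mean a flat morphism $f\colon X\to Y$ whose geometric fibres are affine spaces of dimension $d$ (up to perfection). The trace map then gives $Rf_!\Ql\cong\Ql(-d)[-2d]$, so $H^{i+2d}_c(X)\cong H^i_c(Y)(-d)$. Affine fibrations are stable under base change. Note that an equivariant morphism between homogeneous spaces is automatically flat.

\vspace{2mm} Let $T$, $U$, and $U^-$ be the diagonal, upper unitriangular, and lower unitriangular subgroups of $G$. We write $g\mapsto\bar g$ for the reduction modulo $\pi$, and $G^1$ for its kernel. A permutation $w\in S_n$ is identified with the matrix sending $e_i$ to $e_{w(i)}$. Put $\cB_r=G/B$, with base point $x_0$. Thus $\cB_1$ is the variety of complete flags in $k^n$.

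\begin{defi}
A pair in $\cB_r\times\cB_r$ is in \emph{position} $w$ if it lies in the $G$-orbit of $(x_0,wx_0)$. The \emph{higher Deligne--Lusztig variety} $X_r(w)$ consists of those $x\in\cB_r$ for which $(x,F(x))$ is in position $w$.
\end{defi}

The varieties of \cite{Lus04} and \cite{Sta09} for $\GL_n$ are isomorphic to the varieties
\begin{equation*}
S_r(w)=\{g\in G\mid g^{-1}F(g)\in wU\}.
\end{equation*}
As in \cite[Section~1]{DL76}, the map $g\mapsto gx_0$ identifies $X_r(w)$ with the quotient of $S_r(w)$ by $T^{wF}\ltimes(U\cap wUw^{-1})$. Hence $X_r(w)\prec S_r(w)$, so whatever occurs in the cohomology of $X_r(w)$ also occurs in that of $S_r(w)$.

\vspace{2mm} If $A$ is a matrix over $\Fq$, or a tuple of such matrices, we denote by $\cB_1^A$ and $X_1(w)^A$ the closed subvarieties of flags all of whose members are stable under $A$.

\vspace{2mm} A complete flag in a direct sum $E=\bigoplus_jE_j$ is called \emph{graded} if all its members are graded subspaces. Its \emph{type} is the sequence of indices $j$ to which its successive quotients belong. The type is locally constant on the variety of graded flags, and a graded flag of a given type amounts to a complete flag in each $E_j$. For two graded flags of given types, the position determines, and is determined by, the positions of the induced flags in the $E_j$. This is seen by choosing in each $E_j$ a basis adapted to both induced flags.

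\section{The descent construction}\label{sec:descent}

Let $H$ be a connected linear algebraic group, $V$ a connected unipotent normal subgroup, $\cB$ a homogeneous space for $H$, $\Omega$ an $H$-orbit in $\cB\times\cB$, and $\psi\colon V\to\Ga$ a homomorphism. We assume that all of these are defined over $\Fq$. Write $x\mapsto\bar x$ for the quotient map $\cB\to\overline{\cB}=V\backslash\cB$, and $\overline{\Omega}$ for the image of $\Omega$ in $\overline{\cB}\times\overline{\cB}$. Let $V_x$ be the stabiliser of $x$ in $V$, and put
\begin{equation*}
\cB^{\psi}=\{x\in\cB\mid\psi(V_x)=0\}.
\end{equation*}
This is a closed subvariety, stable under $V$ and $F$. We denote its image in $\overline{\cB}$ by $\overline{\cB}{}^{\psi}$.

\begin{defi}\label{def:admissible}
The datum $(H,V,\cB,\Omega,\psi)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $V$ acts transitively on each fibre of $\Omega\to\overline{\Omega}$.
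\item[(A2)] For $(x,x')\in\Omega$, the groups $V_x$, $V_x\cap V_{x'}$, and $V_x\cap\ker\psi$ are connected.
\item[(A3)] There is a morphism $\sigma\colon\cB^{\psi}\to\Ga$, defined over $\Fq$, such that $\sigma(vx)=\psi(v)+\sigma(x)$ for $v\in V$, and such that $\sigma(x)=\sigma(x')$ whenever $x,x'\in\cB^{\psi}$ and $(x,x')\in\Omega$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:descent}
For an admissible datum, put
\begin{equation*}
X=\{x\in\cB\mid(x,F(x))\in\Omega\},\qquad Y=\{b\in\overline{\cB}{}^{\psi}\mid(b,F(b))\in\overline{\Omega}\}.
\end{equation*}
Then $Y\prec X$.
\end{prop}
\begin{proof}
Let $\cL$ be the rank one local system on $\Ga$ defined by the covering $z\mapsto z^q-z$ and a non-trivial character $\chi$ of $\Fq$. Then $\cL_{\psi}=\psi^*\cL$ is the local system on $V$ defined by the Lang covering $g\mapsto g^{-1}F(g)$ and the character $\chi\circ\psi$ of $V^F$. Consider
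\begin{equation*}
\Sigma=\{(x,v)\in\cB\times V\mid(x,vF(x))\in\Omega\},
\end{equation*}
and denote the pull-back of $\cL_{\psi}$ to $\Sigma$ by the same symbol. The morphism
\begin{equation*}
X\times V\longrightarrow\Sigma,\qquad(x,g)\longmapsto(g^{-1}x,g^{-1}F(g))
\end{equation*}
is the pull-back of the Lang covering. So $H^i_c(\Sigma,\cL_{\psi})$ is a direct summand of
\begin{equation}\label{eq:summand}
H^i_c(X\times V)\cong H^{i-2\dim V}_c(X)(-\dim V).
\end{equation}

\vspace{2mm} Let $x\in\cB\setminus\cB^{\psi}$, and let $D\subseteq V$ be the fibre of $\Sigma\to\cB$ over $x$; note that $V_xD=D$. By (A2), the map $\psi\colon V_x\to\Ga$ is surjective with connected kernel, so it is an affine fibration. As $H^*_c(\Ga,\cL)=0$, we get $H^*_c(V_x,\cL_{\psi})=0$. The automorphism $(u,v)\mapsto(u,uv)$ of $V_x\times D$ pulls $\Ql\boxtimes\cL_{\psi}$ back to $\cL_{\psi}\boxtimes\cL_{\psi}$. By the K\"unneth formula,
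\begin{equation*}
H^*_c(V_x)\otimes H^*_c(D,\cL_{\psi})\cong H^*_c(V_x,\cL_{\psi})\otimes H^*_c(D,\cL_{\psi})=0,
\end{equation*}
where $H^*_c$ is the direct sum over all degrees. Thus $H^*_c(D,\cL_{\psi})=0$. By proper base change,
\begin{equation*}
H^i_c(\Sigma,\cL_{\psi})\cong H^i_c(\Sigma^{\psi},\cL_{\psi}),\qquad\text{where }\Sigma^{\psi}=\{(x,v)\in\Sigma\mid x\in\cB^{\psi}\}.
\end{equation*}

\vspace{2mm} For $(x,v)\in\Sigma^{\psi}$ we have $vF(x)\in\cB^{\psi}$, so (A3) gives
\begin{equation*}
\sigma(x)=\sigma(vF(x))=\psi(v)+\sigma(x)^q.
\end{equation*}
Hence $z=-\sigma(x)$ is a solution of $z^q-z=\psi(v)$ defined over $\Fq$. Therefore $\cL_{\psi}$ is trivial on $\Sigma^{\psi}$, compatibly with Frobenius.

\vspace{2mm} It remains to compute $H^i_c(\Sigma^{\psi})$. We factor the map $(x,v)\mapsto\bar x$ as
\begin{equation*}
\Sigma^{\psi}\longrightarrow\{(x,x')\in\Omega\mid x\in\cB^{\psi},\ \bar x'=F(\bar x)\}\longrightarrow Y,
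\end{equation*}
where the first arrow sends $(x,v)$ to $(x,vF(x))$. This arrow is the base change, along $(x,x')\mapsto(x',F(x))$, of
\begin{equation*}
V\times\cB\longrightarrow\cB\times_{\overline{\cB}}\cB,\qquad(v,x)\longmapsto(vx,x).
\end{equation*}
The latter is a morphism of homogeneous spaces for $H\times_{H/V}H$, with fibres isomorphic to $V_x$. The second arrow is a base change of $\Omega\to\overline{\Omega}$, whose fibres are isomorphic to $V/(V_x\cap V_{x'})$ by (A1). So both arrows are affine fibrations by (A2). Their dimensions add up to $\dim V+d$, where $d=\dim V_x-\dim(V_x\cap V_{x'})\geq0$. Comparing with \eqref{eq:summand}, we see that $H^i_c(Y)(-d)$ is a direct summand of $H^{i+2d}_c(X)$.
\end{proof}

We first apply this to $G$. In mixed characteristic the map $G\to\GL_n(k)$ need not split, and we use the following lemma to construct $\sigma$.

\begin{lemm}\label{lemm:H1}
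Let $\beta\in\mathfrak{gl}_n(\Fq)$ be nilpotent. Then $H^1$ of the structure sheaf vanishes on the perfection of the Springer fibre $\cB_1^{\beta}$, both over $k$ and over $\Fq$.
\end{lemm}
\begin{proof}
By flat base change it suffices to work over $k$. In this proof we use the schemes of finite type, and $\mathbf{O}$ denotes the structure sheaf. Let $\mu$ be the Springer resolution of the cone of nilpotent matrices. In every characteristic one has $\mu_*\mathbf{O}=\mathbf{O}$ and $R^1\mu_*\mathbf{O}=0$; see \cite{MvdK92} or \cite[Chapter~5]{BK05}. The Artin--Schreier sequence gives $R^1\mu_*(\mathbb{Z}/p)=0$ in the \'etale topology. Hence $H^1_{\text{\'et}}(\cB_1^{\beta},\mathbb{Z}/p)=0$ by proper base change.

\vspace{2mm} By the Artin--Schreier sequence on $\cB_1^{\beta}$, the $p$-linear Frobenius map on the finite-dimensional $k$-space $H^1(\cB_1^{\beta},\mathbf{O})$ has no non-zero fixed vector. It is therefore nilpotent. The group in the statement is the direct limit along this map, so it is zero.
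\end{proof}

\begin{prop}\label{prop:springer}
Let $r\geq2$, let $w\in S_n$, and let $\beta\in\mathfrak{gl}_n(\Fq)$ be nilpotent. Then $X_1(w)^{\beta}\prec X_r(w)$.
\end{prop}
\begin{proof}
We take $H=G$, $V=G^1$, $\cB=\cB_r$, the orbit $\Omega$ of $(x_0,wx_0)$, and
\begin{equation*}
\psi(1+\pi a)=\mathrm{Tr}(\beta\bar a).
\end{equation*}
Then $\overline{\cB}=\cB_1$. Condition (A1) holds because $B\cap wBw^{-1}$ maps onto the corresponding subgroup of $\GL_n(k)$. The map $1+\pi a\mapsto\bar a$ sends $V_x$ onto the Borel subalgebra stabilising $\bar x$, with connected kernel, and $\psi$ is induced by a linear form on this subalgebra. Since $G^1\cap B\cap wBw^{-1}$ is connected, (A2) follows. Moreover, $\psi(V_x)=0$ if and only if $\beta$ lies in the nilradical of this subalgebra, so $\overline{\cB}{}^{\psi}=\cB_1^{\beta}$. By Proposition~\ref{prop:descent} it remains to verify (A3).

\vspace{2mm} The open sets $zU^-x_0$, for $z\in S_n$, cover $\cB$. For $u\in U^-$, let $[u]\in U^-$ be the matrix of Teichm\"uller lifts of the entries of $\bar u$. For $x=zux_0\in\cB^{\psi}$ put
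\begin{equation*}
\sigma_z(x)=\psi(zu[u]^{-1}z^{-1}).
\end{equation*}
This is the value of $\psi$ at any $v\in V$ with $x=vz[u]x_0$. As the point $z[u]x_0$ depends only on $z$ and $\bar x$, we have $\sigma_z(vx)=\psi(v)+\sigma_z(x)$. So the differences $\sigma_z-\sigma_{z'}$ descend to a \v{C}ech cocycle of functions on $\cB_1^{\beta}$, defined over $\Fq$. By Lemma~\ref{lemm:H1} it is a coboundary. After correcting the $\sigma_z$ by functions of $\bar x$, we can glue them to a morphism $\sigma\colon\cB^{\psi}\to\Ga$ over $\Fq$ with $\sigma(vx)=\psi(v)+\sigma(x)$.

\vspace{2mm} Now suppose that $x=gx_0$ and $x'=gwx_0$ lie in $\cB^{\psi}$; we want to show that $\sigma(x)=\sigma(x')$. Let $w=s_1\cdots s_l$ be a reduced expression. Any matrix preserving the flags $\bar x$ and $\bar x'$ preserves the reductions of all the points $gs_1\cdots s_jx_0$, so these points lie in $\cB^{\psi}$. Hence we may assume that $w$ is a transposition $(i,i+1)$.

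\vspace{2mm} In this case the diagonal $2\times2$ block of $\bar g^{-1}\beta\bar g$ in rows $i,i+1$ is nilpotent and preserves two different lines, so it is zero. Let $K\cong\GL_2(\cO^{\mathrm{ur}}/\pi^r)$ be the subgroup of $G$ supported on this block. Then $gKx_0\subseteq\cB^{\psi}$, and $\psi$ vanishes on $g(K\cap G^1)g^{-1}$. So the function $h\mapsto\sigma(ghx_0)$ on $K$ factors through
\begin{equation*}
(K\cap G^1)\backslash K/(K\cap B)\cong\mathbb{P}^1,
\end{equation*}
and is constant. As $w\in K$, this gives $\sigma(x)=\sigma(x')$.
\end{proof}

\section{The main result}\label{sec:main}

We keep the notation of Section~\ref{sec:DL}. In particular, $\cO$ is any complete discrete valuation ring with residue field $\Fq$.

\begin{thm}\label{thm:main}
Let $Z$ be a quasi-projective variety defined over $\Fq$. Then there are $n\geq1$ and $w\in S_n$, independent of $\cO$ and $\ell$, such that
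\begin{equation*}
Z\prec X_r(w)\qquad\text{for all }r\geq2.
\end{equation*}
If $Z$ is a closed subvariety of $\mathbb{A}^{N}$ defined by $N'$ equations of degree at most $D$, then $n$ and $w$ can be chosen to depend only on $(N,N',D)$, and in particular not on $q$.
\end{thm}
\begin{proof}
By Jouanolou's lemma \cite[Lemme~1.5]{Jou73}, there is a torsor under a vector bundle on $Z$, defined over $\Fq$, whose total space is affine. Such a torsor is an affine fibration, so we may assume that $Z$ is affine and given as in the second assertion. We shall prove the following two statements.
\begin{itemize}
\item[(a)] There are a permutation $y\in S_m$ and a tuple $A=(A_1,\dots,A_s)$ in $\mathfrak{gl}_m(\Fq)$ such that $Z\prec X_1(y)^A$. Here $(m,s,y)$ depends only on $(N,N',D)$.
\item[(b)] For any $y\in S_m$ and any tuple $A=(A_1,\dots,A_s)$ in $\mathfrak{gl}_m(\Fq)$, there are $w\in S_n$ and a nilpotent $\beta\in\mathfrak{gl}_n(\Fq)$ such that $X_1(y)^A\prec X_1(w)^{\beta}$. Here $(n,w)$ depends only on $(m,s,y)$.
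\end{itemize}

\vspace{2mm} In (a) the difficulty is that the condition defining $X_1(y)$ involves $F$. We eliminate $F$ by arranging that the moving part of the flag is only compared with a rigid part.

\begin{lemm}\label{lemm:a}
Statement (a) holds.
\end{lemm}
\begin{proof}
Introduce one variable $a_j$ for each non-constant monomial of degree at most $D$, say $a_1,\dots,a_{\nu}$. In these variables $Z$ is defined by equations of degree at most $2$. Add variables $c_j$ and equations $c_j=a_j$, and replace each product $a_ia_j$ by $a_ic_j$. Every equation now has degree at most one in $a$ and at most one in $c$. Put
\begin{equation*}
v_a=e_{\nu+1}+\sum_{j=1}^{\nu}a_je_j\in k^{\nu+1},\qquad h_c=e_1^*+\sum_{j=1}^{\nu}c_je_{j+1}^*\in(k^{\nu+1})^*.
\end{equation*}
Then there are matrices $R_i\in\mathfrak{gl}_{\nu+1}(\Fq)$ such that
\begin{equation}\label{eq:bilinear}
Z\cong\{(a,c)\in\mathbb{A}^{\nu}\times\mathbb{A}^{\nu}\mid h_c(R_iv_a)=0\text{ for all }i\}.
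\end{equation}
Both $\nu$ and the number of the $R_i$ depend only on $(N,N',D)$.

\vspace{2mm} Let $P=P_1\oplus P_2\oplus P_3\oplus P_4$, where each $P_j$ is a copy of $k^{\nu+1}$. Consider the following endomorphisms of $P$, each extended by zero to the other summands:
\begin{itemize}
\item the identity of each $P_j$;
\item the upper triangular nilpotent Jordan block on $P_1$, and the one on $P_2$;
\item the identity map $P_3\to P_1$, and the identity map $P_4\to P_2$;
\item the maps $R_i\colon P_4\to P_3$.
\end{itemize}
A complete flag stable under all of these is graded, and it induces the standard flags in $P_1$ and $P_2$. We use two types, written as words in the letters $1,2,3,4$:
\begin{equation*}
\tau_{\infty}=(1\,3)^{\nu+1}\,(2\,4)^{\nu+1},\qquad\tau_0=1^{\nu+1}\,2^{\nu+1}\,3^{\nu}\,4\,3\,4^{\nu}.
\end{equation*}
In type $\tau_{\infty}$, the maps $P_3\to P_1$ and $P_4\to P_2$ force the flags in $P_3$ and $P_4$ to be standard, while the $R_i$ impose no condition. So there is exactly one stable flag $b_{\infty}$ of this type, and it is fixed by $F$. In type $\tau_0$, the only condition on the flags in $P_3$ and $P_4$ is that each $R_i$ maps the line of the latter into the hyperplane of the former.

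\vspace{2mm} Let $Z'$ be the variety of stable flags of type $\tau_0$ whose induced flags in $P_3$ and $P_4$ are opposite to the standard flag. A flag opposite to the standard one has line $kv_a$ and hyperplane $\ker h_c$ for unique $a$ and $c$. Each of the maps from the big cell to $\mathbb{A}^{\nu}$ given by $a$ or by $c$ is a trivial bundle of affine spaces. So by \eqref{eq:bilinear}, $Z'$ is the product of $Z$ and an affine space, and $Z\prec Z'$.

\vspace{2mm} Now put $W=P\oplus P$, with the $\Fq$-structure $F(u,u')=(F(u'),F(u))$, and let $m=\dim W$. Fix $\zeta\in\mathbb{F}_{q^2}\setminus\Fq$. Let $A$ consist of the above endomorphisms, acting diagonally, together with $(u,u')\mapsto(\zeta u,\zeta^qu')$. All of them commute with $F$. After choosing a rational basis of $W$, we can view $A$ as a tuple in $\mathfrak{gl}_m(\Fq)$. Every $A$-stable flag is graded with respect to the eight summands of $W$.

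\vspace{2mm} For a stable flag $b$ of type $\tau_0$ in $P$, let $[b]$ be the flag in $W$ which runs through $b$ in the first copy of $P$, and then through $b_{\infty}$ in the second copy. Let $[b]'$ be its image under the interchange of the two copies. The flags $[b]$ and $[b]'$ are all the $A$-stable flags of two particular types, so they form an open and closed subvariety of $\cB_1^A$. Moreover
\begin{equation*}
F([b])=[F(b)]',\qquad F([b]')=[F(b)].
\end{equation*}
The position of $([b],F([b]))$ is thus equivalent to the positions of $(b,b_{\infty})$ and $(b_{\infty},F(b))$. As $F(b_{\infty})=b_{\infty}$, the second of these is inverse to the first. Hence there is a $y\in S_m$, depending only on $\nu$, such that $[b]\in X_1(y)$ if and only if $b\in Z'$. The interchange commutes with $F$, so the same holds for $[b]'$.

\vspace{2mm} Therefore $X_1(y)^A$ has an $F$-stable open and closed subvariety isomorphic to $Z'\times_{\Fq}\mathrm{Spec}\,\mathbb{F}_{q^2}$. It follows that $Z\prec Z'\prec X_1(y)^A$.
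\end{proof}

For (b) we need a form of Miyata's splitting criterion \cite{Miy67}.

\begin{lemm}\label{lemm:split}
Let $0=M_0\subseteq M_1\subseteq\dots\subseteq M_h=M$ be finite-dimensional $k[t]$-modules with $M\cong\bigoplus_aM_a/M_{a-1}$. Then each of the maps $M_a\to M_a/M_{a-1}$ has a section.
\end{lemm}
\begin{proof}
By left exactness, for each $a$ we have
\begin{equation*}
\dim\mathrm{Hom}(M,M_a)\leq\dim\mathrm{Hom}(M,M_{a-1})+\dim\mathrm{Hom}(M,M_a/M_{a-1}).
\end{equation*}
By assumption the sum of these inequalities is an equality, so each of them is. Thus every homomorphism $M\to M_a/M_{a-1}$ lifts to $M_a$. Since $M_a/M_{a-1}$ is isomorphic to a direct summand of $M$, its identity map lifts as well.
\end{proof}

Fix $y$ and $A$ as in (b). After adding a matrix to $A$, we may assume that $A_1$ is the identity.

\begin{defi}\label{def:data}
We attach the following objects, all defined over $\Fq$, to $y$ and $A$.
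\begin{itemize}
\item[(1)] Let $W=k^m$, with standard basis $f_1,\dots,f_m$, and let $E=E_1\oplus E_2\oplus E_3$, where
\begin{equation*}
E_1=W,\qquad E_2=W\otimes k[\xi]/(\xi^s),\qquad E_3=W.
\end{equation*}
Let $\gamma\in\mathrm{End}(E)$ be the sum of the following three maps: $E_1\to E_2$, given by $u\mapsto u\otimes1$; multiplication by $\xi$ on $E_2$; and $E_2\to E_3$, given by $u\otimes\xi^{i-1}\mapsto A_iu$.

\item[(2)] Let $\varepsilon_1,\dots,\varepsilon_h$ be the basis of $E$ obtained by listing, for $i=1,\dots,m$ in turn, the vectors
\begin{equation*}
f_i\in E_3,\qquad f_i\otimes\xi^{s-1},\dots,f_i\otimes1\in E_2,\qquad f_i\in E_1.
\end{equation*}
It defines a graded flag $b_0$, of type $\tau=(\tau_1,\dots,\tau_h)=(3\,2^s\,1)^m$. The element $y\in\GL(W)$ acts diagonally on $E$, and $y\varepsilon_a=\varepsilon_{\rho(a)}$ for a permutation $\rho$ with $\tau_{\rho(a)}=\tau_a$.

\item[(3)] For $j=1,2,3$ put $J_j=k[t]/(t^{2j-1})$, and let
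\begin{equation*}
M=\bigoplus_{j=1}^3E_j\otimes J_j=\bigoplus_{a=1}^hC_a,\qquad C_a=\varepsilon_a\otimes J_{\tau_a}.
\end{equation*}
We identify $M$ with $k^n$ by listing the monomial bases of $C_1,\dots,C_h$ in turn, each in order of decreasing powers of $t$. Let $\beta$ be multiplication by $t$. Let $w\in S_n$ be the permutation matrix by which $y$ acts on $M$.

\item[(4)] Put $n_a=\dim(C_1\oplus\dots\oplus C_a)$ and $I=\{1,\dots,n\}\setminus\{n_1,\dots,n_h\}$.

\item[(5)] Let $H=\mathrm{Aut}_{k[t]}(M)$. Let $\cB\subseteq\cB_1^{\beta}$ be the $H$-orbit of the standard flag $x_0$ in $M$, and let $\Omega$ be the $H$-orbit of $(x_0,wx_0)$.
\end{itemize}
\end{defi}

Note that $(n,w)$ depends only on $(m,s,y)$, and that $w\in H$. As $w$ maps the ordered basis of $C_a$ to that of $C_{\rho(a)}$, we have
\begin{equation}\label{eq:cable}
w(I)=I,\qquad w(i+1)=w(i)+1\quad\text{for }i\in I.
\end{equation}

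\begin{lemm}\label{lemm:components}
The variety $X=\{x\in\cB\mid(x,F(x))\in\Omega\}$ is an $F$-stable open and closed subvariety of $X_1(w)^{\beta}$.
\end{lemm}
\begin{proof}
For a flag $x=gx_0\in\cB_1^{\beta}$, let $M_a$ be its member of dimension $n_a$. We first show that
\begin{equation}\label{eq:orbit}
x\in\cB\quad\Longleftrightarrow\quad(g^{-1}\beta g)_{i,i+1}\neq0\text{ for all }i\in I.
\end{equation}
A strictly upper triangular matrix has a single Jordan block if and only if all its superdiagonal entries are non-zero. So the right hand side says that $M_a/M_{a-1}\cong C_a$ for all $a$, which certainly holds for $x\in\cB$. Conversely, if it holds, then the filtration $(M_a)$ splits by Lemma~\ref{lemm:split}, so some element of $H$ maps $C_1\oplus\dots\oplus C_a$ to $M_a$ for all $a$. This element maps $x_0$ to $x$, because each $C_a$ has a unique composition series.

\vspace{2mm} Next we show that a pair $(x,x')\in\cB\times\cB$ in position $w$ lies in $\Omega$. Let $(M_a)$ and $(M'_b)$ be the two filtrations, and put $K_b=\rho(\{1,\dots,b\})$. The position determines the dimensions of the intersections, so
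\begin{equation*}
\dim(M_a\cap M'_b)=\sum_{c\leq a,\ c\in K_b}\dim C_c.
\end{equation*}
Fix $b$, and filter $M'_b$ by the submodules $M_a\cap M'_b$. The $a$-th quotient embeds in $M_a/M_{a-1}\cong C_a$. By the dimension formula, it is all of $M_a/M_{a-1}$ if $a\in K_b$, and zero otherwise. On the other hand, since $x'\in\cB$,
\begin{equation*}
M'_b\cong\bigoplus_{c\leq b}C_c\cong\bigoplus_{a\in K_b}C_a.
\end{equation*}
So this filtration splits by Lemma~\ref{lemm:split}. Taking $b=\rho^{-1}(a)$, we obtain a submodule
\begin{equation*}
D_a\subseteq M_a\cap M'_{\rho^{-1}(a)}
\end{equation*}
which maps isomorphically onto $M_a/M_{a-1}$. Then $M_a=\bigoplus_{c\leq a}D_c$. Also $M'_b$ contains $\bigoplus_{a\in K_b}D_a$, and equals it for dimension reasons. Any element of $H$ mapping each $C_a$ onto $D_a$ therefore maps $(x_0,wx_0)$ to $(x,x')$. We conclude that $X=\cB\cap X_1(w)^{\beta}$.

\vspace{2mm} Finally, consider the variety $\widetilde{X}$ of those $g\in S_1(w)$ for which $gx_0\in X_1(w)^{\beta}$. The map $\widetilde{X}\to X_1(w)^{\beta}$ is open and surjective. For $g\in\widetilde{X}$, write $F(g)=gwu$ with $u$ upper unitriangular, and put $\eta=g^{-1}\beta g$. This matrix is strictly upper triangular. Since $F(\beta)=\beta$, we have
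\begin{equation*}
w^{-1}\eta w=uF(\eta)u^{-1}.
\end{equation*}
Conjugation by $u$ does not change the superdiagonal of $F(\eta)$. Using \eqref{eq:cable}, we get
\begin{equation*}
\eta_{w(i),w(i)+1}=\eta_{i,i+1}^{\,q}\qquad\text{for }i\in I.
\end{equation*}
As $w$ permutes $I$, it follows that $\eta_{i,i+1}\in\mathbb{F}_{q^e}$ for $i\in I$, where $e$ is the order of $w$. Thus these entries are locally constant on $\widetilde{X}$. By \eqref{eq:orbit}, the pre-image of $X$ is open and closed in $\widetilde{X}$, and the lemma follows.
\end{proof}

\begin{lemm}\label{lemm:b}
Statement (b) holds.
\end{lemm}
\begin{proof}
By Lemma~\ref{lemm:components} it suffices to show that $X_1(y)^A\prec X$. We do this by applying Proposition~\ref{prop:descent} to $H$.

\vspace{2mm} Grade $J_j$ by placing $t^c$ in degree $c-j+1$. The space $\mathrm{Hom}_{k[t]}(J_i,J_j)$ has a basis consisting of the maps $1\mapsto t^c$ with $\max(0,2j-2i)\leq c\leq2j-2$, and such a map has degree $c+i-j$. So there is one basis element in each degree from $|i-j|$ to $i+j-2$. Hence the algebra $\cA=\mathrm{End}_{k[t]}(M)$ is non-negatively graded, and
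\begin{equation*}
\cA_0=\bigoplus_{j=1}^3\mathrm{End}(E_j),\qquad\cA_1\cong\bigoplus_{\substack{|i-j|\leq1\\(i,j)\neq(1,1)}}\mathrm{Hom}(E_i,E_j)\subseteq\mathrm{End}(E),
\end{equation*}
the second identification being one of $\cA_0$-bimodules. Note that $\gamma$ lies in this subspace of $\mathrm{End}(E)$. We have $H=L\ltimes V$, where $L=\prod_j\GL(E_j)$ and $V=1+\cA_{>0}$. Define
\begin{equation*}
\psi(1+\alpha)=\mathrm{Tr}_E(\gamma\alpha_1),
\end{equation*}
where $\alpha_1\in\cA_1$ is the degree one component of $\alpha\in\cA_{>0}$. This is a homomorphism $V\to\Ga$.

\vspace{2mm} We check that $(H,V,\cB,\Omega,\psi)$ is admissible. The elements of $\cA$ preserving $x_0$ form the graded subalgebra $\bigoplus_{c\leq a}\mathrm{Hom}_{k[t]}(C_a,C_c)$. So the stabiliser of $x_0$ in $H$ is the product of $V_{x_0}$ and the stabiliser of $b_0$ in $L$. Therefore $\overline{\cB}=Lb_0$ is the variety of graded flags of type $\tau$ in $E$, and $\overline{\Omega}$ is the $L$-orbit of $(b_0,yb_0)$. Moreover, $\iota(lb_0)=lx_0$ defines a section $\iota$ of $\cB\to\overline{\cB}$. Every element of $\Omega$ has the form
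\begin{equation}\label{eq:pairs}
(v\iota(b),v\iota(b')),\qquad v\in V,\quad(b,b')\in\overline{\Omega},
\end{equation}
which gives (A1). Each group in (A2) is the translate by $1$ of a linear subspace of $\cA_{>0}$, so it is connected. For (A3), put $\sigma(v\iota(b))=\psi(v)$ for $b\in\overline{\cB}{}^{\psi}$. This is well-defined, and it is a morphism by descent along the affine fibration $V\times\overline{\cB}{}^{\psi}\to\cB^{\psi}$. It has the required properties by \eqref{eq:pairs}.

\vspace{2mm} Next we determine $\overline{\cB}{}^{\psi}$. For $b\in\overline{\cB}$, the degree one components of the elements of $V_{\iota(b)}$ are precisely the elements of $\cA_1\subseteq\mathrm{End}(E)$ preserving $b$. In a homogeneous basis adapted to $b$, the space $\cA_1$ is spanned by a set of matrix units which is closed under transposition. As $\gamma\in\cA_1$, we see that $\psi(V_{\iota(b)})=0$ if and only if $\gamma$ is strictly upper triangular in this basis. In other words,
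\begin{equation*}
\overline{\cB}{}^{\psi}=\{\text{graded flags }(E^a)\text{ of type }\tau\text{ with }\gamma E^a\subseteq E^{a-1}\text{ for all }a\}.
\end{equation*}

\vspace{2mm} Let $\kappa$ be the $\GL(W)$-equivariant map from the flag variety of $W$ to $\overline{\cB}$ which sends the standard flag to $b_0$. It is a closed embedding, with left inverse given by the induced flag in $E_1$. We claim that $\overline{\cB}{}^{\psi}$ is the image under $\kappa$ of the variety of $A$-stable flags. It is clear from Definition~\ref{def:data}(1) and (2) that this image is contained in $\overline{\cB}{}^{\psi}$.

\vspace{2mm} Conversely, let $(E^a)\in\overline{\cB}{}^{\psi}$, and let $(W^i)$ be the induced flag in $E_1=W$. The member $E^{i(s+2)}$ has components of dimensions $i$, $is$, $i$ in $E_1$, $E_2$, $E_3$. Being graded and $\gamma$-stable, it is stable under each of the three maps making up $\gamma$. So its component in $E_2$ contains, and hence equals, $W^i\otimes k[\xi]/(\xi^s)$. Its component in $E_3$ then contains $A_jW^i$ for all $j$. Since $A_1$ is the identity, this component is $W^i$, and $W^i$ is $A$-stable. The remaining members of the flag in $E_2$ are determined as well, because $k[\xi]/(\xi^s)$ has a unique composition series. This proves the claim.

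\vspace{2mm} Finally, a pair of flags in $W$ is in position $y$ if and only if its image under $\kappa$ lies in $\overline{\Omega}$. One implication follows from the equivariance of $\kappa$, and the other by passing to $E_1$. As $\kappa$ commutes with $F$, the variety $Y$ of Proposition~\ref{prop:descent} is isomorphic to $X_1(y)^A$. Hence $X_1(y)^A\prec X$.
\end{proof}

Combining Lemma~\ref{lemm:a}, Lemma~\ref{lemm:b}, and Proposition~\ref{prop:springer}, we obtain
\begin{equation*}
Z\prec X_1(y)^A\prec X_1(w)^{\beta}\prec X_r(w)
\end{equation*}
for all $r\geq2$, and the theorem is proved.
\end{proof}

The proof also gives a statement about the classical varieties.

\begin{coro}\label{coro:classical}
For every quasi-projective variety $Z$ over $\Fq$, there are $w\in S_n$ and a unipotent $u\in\GL_n(\Fq)$ such that $Z\prec X_1(w)^u$, where $X_1(w)^u$ is the fixed locus of $u$.
\end{coro}
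\begin{proof}
Take $u=1+\beta$ in the above chain of relations.
\end{proof}

\section{An application to Frobenius eigenvalues}\label{sec:appl}

Recall that a \emph{Weil $q$-number} is an algebraic integer all of whose complex conjugates have absolute value $q^{1/2}$. By the theorem of Honda and Tate \cite{Tat71}, every Weil $q$-number is a Frobenius eigenvalue on $H^1$ of an abelian variety over $\Fq$.

\begin{prop}\label{prop:weil}
Let $r\geq2$.
\begin{itemize}
\item[\rm(1)] For every Weil $q$-number $\alpha$, there are $n$, $w\in S_n$, and $d\geq0$ such that $q^d\alpha$ is an eigenvalue of $F$ on $H^{2d+1}_c(X_r(w))$.
\item[\rm(2)] There is a pair $(n,w)$, independent of $q$, $\cO$, and $r$, such that for every elliptic curve $C$ over $\Fq$, some Tate twist of $H^1(C)$ is a direct summand of a cohomology group of $X_r(w)$. In particular, for every $q$ this variety has a Frobenius eigenvalue which is not a root of unity times a power of $q^{1/2}$.
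\end{itemize}
\end{prop}
\begin{proof}
For (1), apply Theorem~\ref{thm:main} to an abelian variety with eigenvalue $\alpha$.

\vspace{2mm} For (2), let $Z$ be the complement of the origin in $C$. Then $H^1_c(Z)\cong H^1(C)$, and $Z$ is defined in $\mathbb{A}^2$ by one cubic equation. So we can take the pair $(n,w)$ attached to $(N,N',D)=(2,1,3)$. There is an ordinary elliptic curve over every finite field. Its two eigenvalues $\alpha$ and $\bar\alpha$ have product $q$ and sum prime to $p$, so $\alpha/q^{1/2}$ is not a root of unity.
\end{proof}

The semisimplicity conjecture of Grothendieck and Serre (see \cite{Tat94}) predicts that $F$ acts semisimply on the cohomology of every smooth projective variety over $\Fq$. Since Theorem~\ref{thm:main} produces direct summands, the varieties $X_r(w)$ contain the full difficulty of this problem.

\begin{prop}
Fix $\cO$, $\ell$, and $r\geq2$. The following are equivalent.
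\begin{itemize}
\item[\rm(1)] $F$ acts semisimply on $H^i_c(X_r(w))$ for all $n$, all $w\in S_n$, and all $i$.
\item[\rm(2)] $F$ acts semisimply on $H^i_c(Z)$ for all quasi-projective varieties $Z$ over $\Fq$ and all $i$.
\end{itemize}
\end{prop}
\begin{proof}
Each $X_r(w)$ is quasi-projective, so (2) implies (1). The converse follows from Theorem~\ref{thm:main}, as semisimplicity passes to direct summands and Tate twists.
\end{proof}

\end{document}
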